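\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}

\title[The four vertex theorem for locally convex curves]{A short proof of the four vertex theorem\\ for locally convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ghomi's theorem: a simple closed space curve has at least $4$ sign changes of torsion if it is star-shaped and locally convex with respect to an interior point of its convex hull. We cut the curve by one plane and count the intersection points. This count replaces Segre's theorem on inflections of spherical curves, and one Frenet formula replaces the maximum principles used in the original proof.
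\end{abstract}

\maketitle

\section{Introduction}

In 2017 Ghomi \cite{ghomi:torsion} extended Sedykh's four vertex theorem for convex space curves \cite{sedykh}, along with a related result of Thorbergsson and Umehara \cite[Thm.~0.2]{tu}, to curves which are convex only in a local sense. His argument rests on a refinement of Segre's theorem on inflections of spherical curves, which he had obtained by curve shortening flow \cite{ghomi:tangent}. Here we give an elementary proof which assumes no result on vertices or inflections.

Two definitions are needed. A curve $\Gamma\subset\R^3$ is \emph{star-shaped} with respect to a point $o$ if each ray from $o$ meets it at most once. It is \emph{locally convex} with respect to $o$ if each $p\in\Gamma$ lies on the boundary of a closed half-space which contains a neighborhood of $p$ in $\Gamma$ and has $o$ in its interior.

\begin{thm}[Ghomi \cite{ghomi:torsion}]\label{thm:main}
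Let $\Gamma$ be a simple closed $\C^3$ immersed curve in $\R^3$ whose curvature never vanishes, and let $o$ be an interior point of its convex hull. If $\Gamma$ is star-shaped and locally convex with respect to $o$, then its torsion $\tau$ changes sign at least $4$ times. That is, $\tau$ is alternately positive and negative at $4$ cyclically ordered points of $\Gamma$.
\end{thm}

The proof is organized around the function $h:=\langle\gamma-o,B\rangle$, where $\gamma$ parametrizes $\Gamma$ and $B$ is the binormal. By local convexity, $h'$ has the sign of $\tau$ near the zeros of $h$. So it suffices to show that the set $\{h>0\}$ has at least two components (Section \ref{sec:torsion}). Now $h$ has the sign of the geodesic curvature of the radial projection $\ol\Gamma$ of $\Gamma$ to a sphere about $o$. For a suitable choice of $o$, the curve $\ol\Gamma$ cuts some great circle into arcs shorter than $\pi$ (Section \ref{sec:proof}). On each side of $\ol\Gamma$, these arcs pair off the intersection points. If $\{h>0\}$ were connected, the two pairings would have a pair in common, and then two arcs shorter than $\pi$ would make up a great circle (Section \ref{sec:circle}).

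Several ingredients come from earlier work. The radial projection goes back to Segre \cite{segre}, and was applied to the sign of torsion in \cite{tu,ghomi:torsion}. Inequality \eqref{eq:g} below appears in the proof of \cite[Lem.~3.1]{ghomi:torsion}, and the point $o$ is moved in that paper too, for a different purpose. The triangle in Lemma \ref{lem:plane} comes from Fenchel's refinement of Carath\'eodory's theorem \cite{fenchel}. Moving a circle until it touches the curve, as in Lemma \ref{lem:cap}, is familiar from Osserman's proof of the planar four vertex theorem \cite{osserman}; see also \cite[Sec.~3]{ghomi:tangent} for curves inscribed in a great circle. Corollary \ref{cor:count} is a special case of Segre's theorem in its sign-change form. We know of no earlier proof of it by counting, although our two pairings may be viewed as finite analogues of the two systems of supporting circles in \cite{tu}.

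\begin{note}
The proof in \cite{ghomi:torsion} quotes four results: the refinement of Segre's theorem, a maximum principle for torsion \cite{ghomi:boundary}, a maximum principle for geodesic curvature, and the existence of a continuous family of local support planes. It also has to arrange that $\ol\Gamma$ has finitely many inflections. None of this is needed here. Nor do we use the other proofs of Segre's theorem \cite{segre,weiner,tu} or its polygonal version \cite{gc}. Apart from calculus, we assume only the Jordan curve theorem, Carath\'eodory's theorem on convex hulls, and Sard's theorem for functions of one variable.
\end{note}

\section{Notation and Conventions}

Let $\Gamma$ and $o$ be as in Theorem \ref{thm:main}. Fix a periodic unit speed parametrization $\gamma$ of $\Gamma$, with curvature $\kappa>0$ and Frenet frame $T$, $N$, $B$. This frame is $\C^1$, and $B'=-\tau N$. The \emph{outer half-planes} and the \emph{outer rays} of $\Gamma$ are, respectively, the sets
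$$
\{p+aT(p)-bN(p)\mid a\in\R,\ b\geq 0\}
\qquad\text{and}\qquad
\{p+b(p-q)\mid b\geq 0\},
$$
where $p$, $q$ are distinct points of $\Gamma$. A \emph{center} is an interior point of the convex hull of $\Gamma$ which lies in none of these sets.

Suppose that the origin is a center. Then it lies on no tangent line and no outer ray of $\Gamma$. So $\ol\gamma:=\gamma/\|\gamma\|$ traces a simple closed immersed curve $\ol\Gamma$ in the unit sphere $\S^2$. The conormal $n:=\ol\gamma\times\ol\gamma'/\|\ol\gamma'\|$ points into one component of $\S^2\setminus\ol\Gamma$, which we call the \emph{left} region; the other is the \emph{right} region. Set $h:=\langle\gamma,B\rangle$. The geodesic curvature of $\ol\Gamma$ with respect to $n$ is
\begin{equation}\label{eq:k}
k=\frac{\det(\ol\gamma,\ol\gamma',\ol\gamma'')}{\|\ol\gamma'\|^3}
=\frac{\det(\gamma,\gamma',\gamma'')}{\|\gamma\|^3\|\ol\gamma'\|^3}
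=\frac{\kappa\, h}{\|\gamma\|^3\|\ol\gamma'\|^3}.
\end{equation}
Thus $k$ and $h$ have the same sign.

\section{Osculating Planes and the Sign of Torsion}\label{sec:torsion}

The assumptions on $o$ enter the proof only through the following observation.

\begin{lem}\label{lem:center}
The centers form an open set which contains $o$.
\end{lem}

\begin{proof}
Let $p\in\Gamma$. By local convexity there is an affine function $\phi$ with $\phi(p)=0<\phi(o)$ whose restriction to $\Gamma$ has a local minimum at $p$. Then $d\phi(T(p))=0$ and $d\phi(N(p))\geq 0$. So $\phi\leq 0$ on the outer half-plane at $p$, which therefore misses $o$. The outer rays miss $o$ because $\Gamma$ is star-shaped. Hence $o$ is a center.

Since $\Gamma$ is compact and embedded, a limit of outer half-planes is an outer half-plane, and a limit of outer rays is an outer ray or half of a tangent line. Tangent lines lie in outer half-planes. So the union of all outer half-planes and rays is closed, and the set of centers is open.
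\end{proof}

Next we reduce the theorem to a property of $h$.

\begin{lem}\label{lem:rolle}
If the origin is a center and $\{h>0\}\subset\Gamma$ has at least two components, then $\tau$ changes sign at least $4$ times.
\end{lem}

\begin{proof}
Set $g:=-\langle\gamma,N\rangle$. Since $B'=-\tau N$, we have
$$
h'=g\,\tau.
$$
At a zero of $h$ we may write $0=\gamma-\langle\gamma,T\rangle T+gN$. The origin lies in no outer half-plane, so
\begin{equation}\label{eq:g}
g>0\quad\text{wherever}\quad h=0.
\end{equation}
Let $(a,b)$ be the parameter interval of a component of $\{h>0\}$. Then $h(a)=h(b)=0$, so $h'$ and $\tau$ have the same sign near $a$ and $b$. By the mean value theorem, $h'>0$ at points of $(a,b)$ arbitrarily close to $a$, and $h'<0$ at points of $(a,b)$ arbitrarily close to $b$. Hence $\tau$ takes a positive value and later a negative value in $(a,b)$. Two components yield the signs $+,-,+,-$ in cyclic order.
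\end{proof}

\section{Great Circles and the Sign of Geodesic Curvature}\label{sec:circle}

In this section we assume that the origin is a center, and that $C\subset\S^2$ is a great circle such that
\begin{equation}\label{eq:C}
\text{$C$ is transversal to $\ol\Gamma$, and every open semicircle of $C$ meets $\ol\Gamma$.}
\end{equation}
The finitely many points of $C\cap\ol\Gamma$ will be called \emph{crossings}, and the components of $C\setminus\ol\Gamma$ will be called \emph{gaps}. Every gap is shorter than $\pi$. A gap is \emph{left} or \emph{right} according to the region which contains it. By transversality, each crossing is an end of exactly one left gap and one right gap. Two left gaps are disjoint arcs in the same region, so by the Jordan curve theorem their ends do not alternate along $\ol\Gamma$. The same holds for right gaps.

\begin{lem}\label{lem:cap}
Let $\sigma$ be an arc of $\ol\Gamma$ with no crossings in its interior, whose ends are joined by a left (resp.\ right) gap $G$. Then $k>0$ (resp.\ $k<0$) somewhere on $\sigma$.
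\end{lem}

\begin{proof}
Reversing the orientation interchanges left and right and changes the sign of $k$, so we may assume that $G$ is a left gap. Choose orthonormal coordinates $x,y,z$ such that $z=0$ on $C$, $z>0$ on the interior of $\sigma$, and $(1,0,0)$ is the midpoint of $G$. Since $G$ is shorter than $\pi$, there is $\epsilon>0$ such that $x>\epsilon$ on the closure of $G$. Then $(x-\epsilon)/z$ tends to $+\infty$ at both ends of $\sigma$, and so it attains a minimum $\lambda$ at an interior point $q$ of $\sigma$. Set $v:=(1,0,-\lambda)$. The simple closed curve $J:=\sigma\cup G$ lies in the cap
$$
D:=\{u\in\S^2\mid\langle u,v\rangle\geq\epsilon\},
$$
and $\langle q,v\rangle=\epsilon$. The curvature vector of $\sigma$ in $\R^3$ at $q$ is $k(q)n(q)-q$. As $\langle\,\cdot\,,v\rangle$ has a minimum on $\sigma$ at $q$, the second derivative test gives
$$
k(q)\,\langle n(q),v\rangle\geq\epsilon>0.
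$$

It remains to check that $\langle n(q),v\rangle\geq 0$. The set $\S^2\setminus D$, the hemisphere $\{z<0\}$, and the right region are each connected and disjoint from $J$. The hemisphere meets the other two sets, since they are open and contain points of $C$. Hence all three lie in one component of $\S^2\setminus J$, the one to the right of $\sigma$. The points just to the left of $\sigma$ at $q$ belong to the other component, and therefore to $D$. So $\langle n(q),v\rangle\geq 0$.
\end{proof}

Counting the crossings now yields:

\begin{cor}\label{cor:count}
The set $\{k>0\}\subset\ol\Gamma$ has at least two components.
\end{cor}

\begin{proof}
Suppose not. Then $I^+:=\{k>0\}$ and $I^-:=\{k\leq 0\}$ are intervals of $\ol\Gamma$, which we order by the orientation. (If one of them is all of $\ol\Gamma$, cut it at any point.)

We claim that no left gap has both ends in $I^-$. Otherwise choose such a gap for which the arc $\sigma\subset I^-$ between the ends is shortest. If there were a crossing in the interior of $\sigma$, then its left gap would also end in the interior of $\sigma$, because ends of left gaps do not alternate. This would contradict the choice of $\sigma$. So Lemma \ref{lem:cap} applies and gives $k>0$ somewhere on $\sigma\subset I^-$, which is absurd. In the same way, no right gap has both ends in $I^+$.

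Let $m^\pm$ be the number of crossings in $I^\pm$. The left gaps join the crossings in $I^-$ to distinct crossings in $I^+$, so $m^-\leq m^+$. The right gaps give $m^+\leq m^-$. Hence $m^+=m^->0$, and every gap joins $I^+$ to $I^-$.

Let $p$ be the last crossing in $I^+$, and $q$ be the first in $I^-$. The left gaps at $p$ and $q$ coincide, since otherwise their ends would alternate. So do the right gaps at $p$ and $q$. Thus $p$ and $q$ divide $C$ into two gaps. This is impossible, as both are shorter than $\pi$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to find a center and a great circle which satisfy \eqref{eq:C}.

\begin{lem}\label{lem:plane}
There are a plane $P$ transversal to $\Gamma$, and three noncollinear points of $P\cap\Gamma$, such that the triangle they span has a center in its relative interior.
\end{lem}

\begin{proof}
Since $\kappa>0$, each arc of $\Gamma$ lies in at most one plane. Considering arcs with rational end parameters, we see that only countably many planes contain an arc of $\Gamma$. By Lemma \ref{lem:center} there is a center $w$ on none of them.

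Following Fenchel, we note that $w$ lies in the convex hull of three points $p_1,p_2,p_3$ of $\Gamma$. Indeed, by Carath\'eodory's theorem we need only consider the case where $w$ is interior to a tetrahedron with vertices $u_1,\dots,u_4\in\Gamma$. With $w$ as the origin, the convex cone generated by $-u_2,-u_3,-u_4$ contains $u_1$ but not $u_2$. So $\Gamma$ meets its boundary at a point $u=-au_i-bu_j$ with $a,b\geq0$, and the points $u,u_i,u_j$ will do. We may assume that the $p_i$ are not collinear, since otherwise $w$ lies between two of them and the third can be replaced.

Let $\phi$ be a nonconstant affine function which vanishes at the $p_i$. Then $\phi(w)=0$, so $\phi$ does not vanish identically on any arc of $\Gamma$. Choose $q_i\in\Gamma$ close to $p_i$ with $\phi(q_i)\neq0$, and an affine function $\psi$ with $\psi(p_i)=-\phi(q_i)$ for $i=1,2,3$. For small $\delta>0$, the function $f:=\phi+\delta\psi$ has opposite signs at $p_i$ and $q_i$. So does $f-c$ for all $c$ near $0$, and by Sard's theorem we may take $c$ to be a regular value of $f\circ\gamma$. Then the plane $P:=\{f=c\}$ is transversal to $\Gamma$, and meets each short arc $p_iq_i$ at a point $r_i$. If the $q_i$ were chosen close enough to the $p_i$, then the triangle $r_1r_2r_3$ is nondegenerate and has relative interior points as close to $w$ as we wish. These points are centers by Lemma \ref{lem:center}.
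\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the center given by Lemma \ref{lem:plane} as the origin, and set $C:=P\cap\S^2$. Since $P$ is transversal to $\Gamma$, the great circle $C$ is transversal to $\ol\Gamma$. Every open half-plane of $P$ bounded by a line through the origin contains a vertex of the triangle, so every open semicircle of $C$ meets $\ol\Gamma$. Thus \eqref{eq:C} holds. By Corollary \ref{cor:count} and \eqref{eq:k}, the set $\{h>0\}$ has at least two components. By Lemma \ref{lem:rolle}, $\tau$ changes sign at least $4$ times.
\end{proof}

\end{document}
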